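\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref, fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Subfields}{\operatorname{Sub}(\Qbar)}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Specialization and undefinability\\ in algebraic extensions of $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eisentr\"ager, Miller, Springer and Westrick proved that if $Z\subseteq\Q$ is not thin, then only a meager set of fields $L\subseteq\Qbar$ have a coinfinite, universally definable subset whose rational part is $Z$. We give a short proof from the definition of a thin set. In place of their normal form for existential formulas, it takes one transcendental solution of the formula and specializes it to an element of $Z$.
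\end{abstract}

\maketitle

\section{Introduction}

Write $\Subfields$ for the space of all subfields of $\Qbar$, with the topology induced by the product topology on $2^{\Qbar}$. Definability will always mean definability in the language of rings, with parameters. The ring of integers of a number field is universally definable \cite{K16,P13}. Eisentr\"ager, Miller, Springer and Westrick showed that for most fields in $\Subfields$, in the sense of Baire category, this fails. Their main theorem applies to any set whose rational part is not thin in the sense of Serre.

\begin{thm}[{\cite[Theorem 1.2]{EMSW}}]\label{thm:intro}
Suppose that $Z\subseteq\Q$ is not thin. Let $S_Z$ consist of the fields $L\in\Subfields$ having a coinfinite, universally definable subset $C$ with $C\cap\Q=Z$. Then $S_Z$ is meager in $\Subfields$.
\end{thm}

The purpose of this note is to give a simpler proof of this theorem. Apart from the definition of thinness, the tools are unique factorization, Gauss's lemma, the primitive element theorem and an ultrapower. Hilbert's Irreducibility Theorem is needed only to supply examples of sets $Z$, as in the following consequence.

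\begin{thm}[Corollary \ref{cor:integers}]\label{thm:intro-integers}
For all $L$ outside a meager subset of $\Subfields$, the ring of integers $\OO_L$ is neither existentially nor universally definable in $L$.
\end{thm}

\subsection{Outline of the paper}
Suppose that an existential formula has infinitely many solutions in $L$. We must find a field close to $L$ in which it has a solution belonging to $Z$. The difficulty is that a field close to $L$ has to omit finitely many given numbers $b_j\notin L$, and adjoining witnesses for the formula might generate one of them.

However, the witnesses already present in $L$ generate no $b_j$. Passing to an ultrapower, we get a transcendental solution $t$ whose witnesses still generate no $b_j$. It remains to specialize $t$ to an element of $Z$ without losing this property, and for that it is enough to keep a single polynomial irreducible over $\Q$. Section \ref{sec:thin} shows that this can be done, Section \ref{sec:spec} constructs the specialization, and Section \ref{sec:main} deduces the theorem.

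\subsection{Previous work}
The only earlier proof of Theorem \ref{thm:intro} that we know is the original one. It well-orders the existential formulas by a rank and analyzes the formulas of least rank. This yields a normal form in terms of absolutely irreducible hypersurfaces \cite[Theorem 4.8]{EMSW}. Witnesses on such a hypersurface are then found using Hilbert irreducibility over a number field, together with theorems on restricting thin sets to subfields and to lines. We keep from \cite[Proposition 5.5]{EMSW} the plan of forcing a solution in $Z$ inside a given basic open set. The rank, the normal form, absolute irreducibility and the two restriction theorems are not used here.

Dittmann and Fehm \cite{DF} strengthened Theorem \ref{thm:intro-integers} to arbitrary first-order definitions. They show that a comeager set of fields are $\omega$-free and pseudo-algebraically closed, and then apply a theorem of Chatzidakis on the model theory of such fields. Their argument concerns definable subrings, and does not cover the sets in Theorem \ref{thm:intro}.

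The individual devices below are familiar. Lemma \ref{lem:irred} is a standard fact (compare \cite[\S 9.2]{SerreMW} and \cite[\S 2]{BL}), which we prove for completeness. Specializing a primitive element so as to stay away from a given number field is a basic method of field arithmetic, used for instance in Jarden's PAC Nullstellensatz \cite[Theorem 18.6.1]{FJ}. Anscombe \cite[\S 4.2]{Ans}, among others, studies an existentially definable set through a transcendental point in an elementary extension. Miller \cite{Mil} uses boundaries of open sets, as we do in Section \ref{sec:main}, in the space of subrings of $\Q$. What is new is the observation that these devices make the normal form unnecessary.

\section{Background on thin sets}\label{sec:thin}

\begin{defn}[{\cite[\S 3.1]{SerreTGT}}]
A subset of $\Q$ is \emph{thin} if it is covered by a finite set and finitely many sets $\pi(V(\Q))$, where $V$ is an irreducible curve over $\Q$ and $\pi\colon V\to\mathbb{A}^1$ is a nonconstant morphism of degree at least $2$.
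\end{defn}

Finite unions of thin sets are thin. We use the definition in the following form, which is the one given in \cite[\S 9.1]{SerreMW}.
\begin{itemize}
\item[$(*)$] Let $V$ be an affine algebraic set over $\Q$, and let $\pi\colon V\to\mathbb{A}^1$ be a morphism whose generic fiber is finite and has no point over the function field of $\mathbb{A}^1$. Then $\pi(V(\Q))$ is thin.
\end{itemize}
To see this, consider the $\Q$-irreducible components of $V$. A component that does not dominate $\mathbb{A}^1$ contributes at most one number. One that does is a curve, because the generic fiber is finite. Its degree over $\mathbb{A}^1$ is not $1$, because the generic fiber has no rational point.

\begin{lemma}\label{lem:irred}
Suppose that $Z\subseteq\Q$ is not thin. Let $f\in\Q[T_1,\dots,T_d,Y]$ be irreducible and monic in $Y$, and let $g\in\Q[T_1,\dots,T_d]$ be nonzero. Then there is $\vec z\in Z^d$ such that $f(\vec z,Y)$ is irreducible over $\Q$ and $g(\vec z)\neq0$.
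\end{lemma}

\begin{proof}
By induction on $d$, it suffices to find $z\in Z$ such that $f_z=f(z,T_2,\dots,T_d,Y)$ is irreducible and $g(z,T_2,\dots,T_d)\ne 0$. The second condition excludes only finitely many $z$. So it is enough to show that the $z\in\Q$ with $f_z$ reducible form a thin set.

Let $n=\deg_Yf$. For $0<i<n$, let $V_i$ be the set of triples $(z,p,q)$ with
\[
f_z=pq,
\]
where $p$ and $q$ are polynomials in $T_2,\dots,T_d,Y$ of total degree at most $\deg f$, monic in $Y$, of degrees $i$ and $n-i$ in $Y$. This is an affine algebraic set over $\Q$, whose coordinates are $z$ and the coefficients of $p$ and $q$. Put $\pi(z,p,q)=z$. Since $f_z$ is monic in $Y$, every $z\in\Q$ with $f_z$ reducible lies in some $\pi(V_i(\Q))$.

The points of the generic fiber of $\pi$ are the factorizations of $f$ itself, of the above shape, over the algebraic closure of $\Q(T_1)$. By unique factorization there are finitely many. By Gauss's lemma none is defined over $\Q(T_1)$. Hence each $\pi(V_i(\Q))$ is thin by $(*)$.
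\end{proof}

\section{Specializations that omit given numbers}\label{sec:spec}

We now show how to specialize a ring without creating any of finitely many algebraic numbers that its fraction field lacks. The absence of each number is recorded by a linear form, and the linear form survives the specialization. Note that every $\Q$-subalgebra of $\Qbar$ is a field.

\begin{prop}\label{prop:spec}
Suppose that $Z\subseteq\Q$ is not thin. Let $R$ be a finitely generated $\Q$-subalgebra of a field $\Omega\supseteq\Qbar$, let $t\in R$ be transcendental over $\Q$, and let $b_1,\dots,b_k\in\Qbar\setminus\Frac(R)$. Then there is a homomorphism $\sigma\colon R\to\Qbar$, equal to the identity on $R\cap\Qbar$, such that
\[
\sigma(t)\in Z\qquad\text{and}\qquad b_1,\dots,b_k\notin\sigma(R).
\]
\end{prop}

\begin{proof}
Let $E=\Frac(R)$ and $M=E(b_1,\dots,b_k)$. Choose a transcendence basis $\vec t=(t_1,\dots,t_d)$ of $E/\Q$ with $t_1=t$, and write $M=\Q(\vec t\,)(\theta)$. After multiplying $\theta$ by a nonzero element of $\Q[\vec t\,]$, its minimal polynomial is $f(\vec t,Y)$ for some irreducible $f\in\Q[T_1,\dots,T_d,Y]$, monic of degree $n$ in $Y$. Since $E$ is a $\Q(\vec t\,)$-subspace of $M$ not containing $b_j$, there are $\Q(\vec t\,)$-linear maps
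\[
\lambda_j\colon M\to\Q(\vec t\,)\qquad\text{with}\qquad\lambda_j(E)=0,\quad\lambda_j(b_j)=1.
\]

Expand the generators of $R$ and the $b_j$ in the basis $1,\theta,\dots,\theta^{n-1}$. Let $g(\vec t\,)\neq 0$ be a common denominator for the resulting coefficients and for the values $\lambda_j(\theta^i)$, $0\le i<n$. Put
\[
A=\Q[\vec t,1/g(\vec t\,)],\qquad B=A[\theta]\cong A[Y]/(f(\vec t,Y)).
\]
Then $B$ contains $R$ and every $b_j$, and $\lambda_j(B)\subseteq A$.

Take $\vec z\in Z^d$ as in Lemma \ref{lem:irred}, and let $\mm$ be the kernel of the map $A\to\Q$ sending $\vec t$ to $\vec z$. Then
\[
B/\mm B\cong\Q[Y]/(f(\vec z,Y))
\]
is a number field. It is an extension of the field $B\cap\Qbar$, so it embeds in $\Qbar$ over that field. This gives a homomorphism $\sigma\colon B\to\Qbar$ with kernel $\mm B$ that is the identity on $B\cap\Qbar$. In particular $\sigma(b_j)=b_j$, and also $\sigma(t)=z_1\in Z$.

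If $b_j=\sigma(r)$ for some $r\in R$, then $b_j-r\in\mm B$, and so
\[
1=\lambda_j(b_j-r)\in\lambda_j(\mm B)\subseteq\mm,
\]
which is impossible. Thus the restriction of $\sigma$ to $R$ is as required.
\end{proof}

\section{The proof of meagerness}\label{sec:main}

The topology of $\Subfields$ has as a basis the sets $U_{\vec a,\vec b}$, for finite tuples $\vec a,\vec b$ from $\Qbar$. Here $U_{\vec a,\vec b}$ consists of the fields that contain every $a_i$ and no $b_j$.

In a field, $p\neq0$ is equivalent to $\exists U\,(pU=1)$. Every existentially definable subset of a field $L\subseteq \Qbar$ is therefore defined by a \emph{positive} formula
\[
\varphi(X)=\exists\vec Y\,\psi(X,\vec Y),
\]
where $\psi$ is built from polynomial equations using only $\wedge$ and $\vee$. We write $\vec c$ for the tuple of coefficients of these equations. Any ring homomorphism that fixes $\vec c$ carries solutions of $\psi$ to solutions of $\psi$.

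\begin{defn}
For $Z\subseteq\Q$ and a positive formula $\varphi$ with coefficients $\vec c$ in $\Qbar$, let $W_\varphi(Z)$ be the set of fields $F\in\Subfields$ such that $F$ contains $\vec c$ and $F\models\varphi(z)$ for some $z\in Z$.
\end{defn}

This set is open: if $\vec y$ witnesses $\varphi(z)$ in $F$, then every field containing $\vec c$ and $\vec y$ belongs to $W_\varphi(Z)$.

\begin{prop}\label{prop:closure}
Suppose that $Z\subseteq\Q$ is not thin. If a positive formula $\varphi$ with coefficients in $L\in\Subfields$ defines an infinite subset of $L$, then $L$ lies in the closure of $W_\varphi(Z)$.
\end{prop}

\begin{proof}
Let $U_{\vec a,\vec b}$ be a basic neighborhood of $L$. Choose distinct $x_0,x_1,\ldots\in L$, and tuples $\vec y_0,\vec y_1,\dots$ from $L$, such that $\psi(x_i,\vec y_i)$ holds for every $i$. Let $L^*\subseteq\Omega$ be the ultrapowers of $L\subseteq\Qbar$ by a nonprincipal ultrafilter on $\mathbb N$, and identify $\Qbar$ with the classes of constant sequences in $\Omega$. No $b_j$ lies in $L^*$, since none lies in $L$.

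Let $t$ and $\vec y$ be the classes in $L^*$ of $(x_i)$ and $(\vec y_i)$. Then $\psi(t,\vec y)$ holds by \L o\'s's theorem. As the $x_i$ are distinct, $t\notin\Qbar$, so $t$ is transcendental over $\Q$. Hence Proposition \ref{prop:spec} applies to
\[
R=\Q[\vec a,\vec c,t,\vec y\,]\subseteq L^*.
\]
With $\sigma$ as given there, the field $F=\sigma(R)$ contains $\vec a$ and $\vec c$ and no $b_j$. Moreover $\psi(\sigma(t),\sigma(\vec y))$ holds in $F$, and $\sigma(t)\in Z$. So $F\in U_{\vec a,\vec b}\cap W_\varphi(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Let $L\in S_Z$, as witnessed by $C$. The infinite set $L\setminus C$ is defined by a positive formula $\varphi$, so $L$ lies in the closure of $W_\varphi(Z)$ by Proposition \ref{prop:closure}. But $L\notin W_\varphi(Z)$, because $Z\subseteq C$. Thus $L$ lies on the boundary of $W_\varphi(Z)$, and we have shown that
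\[
S_Z\subseteq\bigcup_\varphi\partial W_\varphi(Z).
\]
The boundary of an open set is nowhere dense, and there are only countably many formulas $\varphi$ with coefficients in $\Qbar$. Therefore $S_Z$ is meager.
\end{proof}

The other theorems on meagerness in the introduction of \cite{EMSW} follow in the same way as there.

\begin{cor}\label{cor:integers}
Let $D\subseteq\Qbar$ be such that $D\cap\Q$ is not thin and $\Q\setminus D$ is infinite. Then $D\cap L$ is universally definable in $L$ for only a meager set of $L\in\Subfields$. In particular, $\OO_L$ is existentially or universally definable in $L$ for only a meager set of $L$.
\end{cor}

\begin{proof}
The fields in the first statement belong to $S_{D\cap\Q}$. By Hilbert's Irreducibility Theorem, $\Z$ is not thin in $\Q$ \cite[Theorem 3.4.4]{SerreTGT}. Hence neither is $\Q\setminus\Z$, which contains the translate $\Z+\frac12$. Now take $D=\OO_{\Qbar}$ and $D=\Qbar\setminus\OO_{\Qbar}$.
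\end{proof}

\subsection{Algebraic fields up to isomorphism}
The space $\Subfields/\!\cong$ of isomorphism types is the topological quotient of $\Subfields$ by $G=\operatorname{Gal}(\Qbar/\Q)$. The theorem holds there as well.

\begin{cor}
If $Z\subseteq\Q$ is not thin, then the image of $S_Z$ in $\Subfields/\!\cong$ is meager.
\end{cor}

\begin{proof}
Each $\gamma\in G$ is a homeomorphism of $\Subfields$ carrying $W_\varphi(Z)$ to $W_{\gamma\varphi}(Z)$, and $\varphi$ has only finitely many conjugates $\gamma\varphi$. So $N_\varphi=\bigcup_{\gamma\in G}\partial W_{\gamma\varphi}(Z)$ is closed, nowhere dense and $G$-invariant. Being the full preimage of its image, it has closed image with empty interior. These countably many images cover the image of $S_Z$.
\end{proof}

\end{document}
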